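\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)}}
\title{The range of weights for good codes\\ from Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

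\begin{document}
\maketitle
\begin{abstract}
Maeda proved that evaluating Siegel modular forms of genus $g\ge2$ and
weight $w\ge g+1$ at superspecial points gives asymptotically good codes
once the characteristic $p$ is large enough. We find the true threshold
up to an additive constant $B$, which depends only on the genus and the
base level. The codes are asymptotically good for $g+1\le w\le gp/2-B$,
and their relative minimum distance tends to zero for $w\ge gp/2+B$.
The first assertion comes from parity checks on supersingular families
and expansion in the Bruhat--Tits building at $p$. For the second we use
the Frobenius trace to construct words supported on a Noether--Lefschetz
locus. We also give explicit distance bounds for all $g\ge3$ and $p\ge5$.
\end{abstract}

\section{Introduction}

The codes of Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ} use the
supersingular points in a tower of modular curves. Maeda \cite{Maeda}
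recently extended the construction to Siegel modular varieties. He showed
that forms of a fixed weight, evaluated at superspecial points, give
asymptotically good codes in large characteristic. His distance bounds
count zeros on a chain of subvarieties ending in curves. Such a count
gives nothing in weights above $p+1$, where a form can vanish at all
superspecial points of a curve without vanishing on it.

In this paper, we show that the codes remain good up to weight about
$gp/2$, and no further.

\subsection{Main results}

We keep the setting of \cite{Maeda}. Thus $g\ge2$, the primes $p\ge5$
and $\ell$ are distinct, $N\ge3$ is prime to $p\ell$, and $\ell$ is odd
if $g\ge3$. The last condition is used only for the rate. Let $X_{g,r}$
be the Siegel modular variety of level $\Gamma(N)\cap\Gamma_0(\ell^r)$
in characteristic $p$, with Hodge line bundle $\omega$, and let
$n_{g,r}$ be its number of superspecial points. Evaluating
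$M_{g,r,w}=H^0(X_{g,r},\omega^w)$ at these points gives a code
$C_{g,r,w}$ over a finite field independent of $r$; for $N=3$ this field
is $\F_{p^2}$. When the code is nonzero, write
$\delta_{g,r,w}=d(C_{g,r,w})/n_{g,r}$ for its relative minimum distance.
The family is \emph{asymptotically good} if its rate and relative
minimum distance have positive lower limits as $r\to\infty$. Put
\[
 R_{g,w}(p)=\prod_{j=1}^g\frac1{p^j+(-1)^j}
 \prod_{1\le i\le j\le g}\frac{2w-i-j}{2g+2-i-j}.
\]

\begin{theorem}\label{thm:main}
There is a constant $B=B(g,N)$ with the following properties, for all
$p$ and $\ell$ as above.
\begin{enumerate}
\item If $g+1\le w\le gp/2-B$, the codes $C_{g,r,w}$ are asymptotically
good. One has $\delta_{g,r,w}\ge p^{-B}$, and the lower limit of the
rate is at least $R_{g,w}(p)$ for $w<p$ and at least $1/B$ for $w\ge p$.
\item If $w\ge gp/2+B$, they are not asymptotically good. More
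precisely, $\delta_{g,r,w}=O(\ell^{-(g-1)r})$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

Thus the threshold for the characteristic is $2w/g+O_{g,N}(1)$. For
$g\ge3$, the threshold in \cite[Theorem~1.1]{Maeda} is
$\max\{w+1,K+Cw\}$, with unspecified constants $K\ge0$ and $C\ge1$.
We do not compute $B$. Our second result has a smaller range, but all
its constants are explicit.

\begin{theorem}\label{thm:explicit}
Put $c=\lfloor g/2\rfloor$. For every $p\ge5$ and every level $r$,
\begin{align}
 \delta_{3,r,w}&\ge1-\frac{w(p-1)}{p^2+1}-\frac{p}{p^2-p+1},
 \label{eq:three}\\
 \delta_{g,r,w}&\ge1-\frac{w(p-1)+3}{p^2+1}&&(g\ge4),\label{eq:lines}\\
 \delta_{g,r,w}&\ge\frac1{25}\prod_{j=1}^{c-1}\frac1{p^{2j}+1}
 &&(g\ge4,\ w\le c(p+1)/2).\label{eq:blocks}
\end{align}
The codes are asymptotically good for $g\ge3$ and $g+1\le w\le p-1$.
If $g\ge4$, $p\ge g+2$, and $3\mid N$, they are asymptotically good for
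$g+1\le w\le c(p+1)/2$.
\end{theorem}

\subsection{Related work}

Maeda gives numerical distance bounds for $g=2$, $w\le p+1$, and for
$g=3$, $w\le(p-1)/2$. His results contain the case $g=2$ of
Theorem~\ref{thm:main}(i). A numerical threshold in higher genus is one
of the problems in \cite[Section~7]{Maeda}. Our rate bounds are deduced
from his Theorems~1.2 and~5.1; the new work here concerns the distance.
Ghitza \cite{Ghitza} proved that evaluation is surjective in large weight
at a fixed level, and Yamauchi \cite{Yamauchi} gave a sufficient weight
of order $p^4$ in genus two.

Our supersingular families are built by the method of Moret-Bailly
\cite{MB} and Li--Oort \cite{LO}. Deducing distance from local codes and
expansion is the principle of expander codes \cite{SS}, and
Lemma~\ref{lem:peel} adapts the version for complexes due to Dinur, Liu,
and Zhang \cite{DLZ}. Spectral gaps for isogeny graphs of superspecial
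varieties were obtained from buildings at $\ell$ in \cite{ATY}. We use
the building at $p$, with Kassabov's estimates for angles
\cite{Kassabov}. The use of regularity and the Frobenius trace to produce
sections follows Musta\c{t}\u{a} \cite{Mustata} and Schwede
\cite{Schwede}.

\subsection{Outline of the proofs}

The superspecial points are vertices of a finite quotient of a building
of type $\widetilde C_c$. Around each of them we find $c$ families of
parity checks, all valid up to weight $gp/2-O(1)$. The checks force the
support of a word to spread across certain walls of an apartment.
Averaging along galleries carries these statements to a single alcove.
We obtain a measure that is spread out in every panel, and expansion
shows that its support is large.

For the converse, let $Z$ be the symmetric matrix giving the position of
the conjugate filtration relative to the Hodge filtration. It vanishes
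at superspecial points, and each of its minors has weight $p+O(1)$.
The equations $Z_{11}=\dots=Z_{1,g-1}=0$ can be imposed through the
Frobenius trace using $Z_{11}$ and the square roots of $g-2$ minors, at
a total cost of $gp/2+O(1)$. In a suitable frame, one component of this
locus parametrizes varieties containing an elliptic curve of degree $p$.
It splits in the tower, and we isolate one small piece.

\subsection{Organization of the paper}

Section~\ref{sec:building} treats the building and
Section~\ref{sec:checks} the parity checks. The lower and upper bounds
for the distance are proved in Sections~\ref{sec:distance}
and~\ref{sec:small}. Section~\ref{sec:good} completes the proofs of both
theorems, and Section~\ref{sec:questions} lists what remains open.

\medskip
\noindent\textbf{Notation.}
We put $q=p^2$, $c=\lfloor g/2\rfloor$, and $d_g=g(g+1)/2$. Extension of
scalars changes neither dimension nor minimum distance, so we work over
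$\overline\F_p$. In Sections~\ref{sec:building}--\ref{sec:distance},
implied constants depend only on $g$.

\section{Superspecial points and the building}\label{sec:building}

\subsection{Points and blocks}

Let $G/\Q$ be the group of self-quasi-isogenies preserving the
polarization of a principally polarized superspecial variety. It is the
unitary group of a definite Hermitian form of rank $g$ over the
quaternion algebra $\mathbb B$ ramified at $p$ and $\infty$. We use
models over $\F_q$ with Frobenius $-p$, and covariant Dieudonn\'e
modules, normalized so that the module of $\alpha_p$ is its Lie algebra.
They are lattices over the maximal order $\Z_q[\Pi]$ of $\mathbb B_p$,
where $\Pi=F$ and $\Pi^2=-p$.

The vertices of type $j\in\{0,\dots,c\}$ of the building of $G(\Q_p)$ are
the lattices with $\Pi\Lambda\subset\Lambda^\vee\subset\Lambda$ for which
the symplectic $\F_q$-space $\Lambda/\Lambda^\vee$ has dimension $2j$.
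We call a vertex of type $0$ a \emph{point} and a vertex of type $j$ a
\emph{$j$-block}. The points of a block are the adjacent points; they
correspond to the Lagrangians of its symplectic space. The $j$-blocks
through a point $x=\Lambda$ correspond to the isotropic $j$-subspaces of
the Hermitian space $V_x=\Pi^{-1}\Lambda/\Lambda$ of dimension $g$.

By strong approximation, the superspecial locus of $X_{g,r}$ is the
quotient of the set of points by a torsion-free cocompact congruence
lattice $\Gamma\subset G(\Q_p)$. Let $\XX$ be the finite set of chambers
modulo $\Gamma$. An $i$-panel, obtained by varying the vertex of type
$i$, has $q_i+1$ chambers, where
\[
 q_0=\dots=q_{c-1}=q,\qquad
 q_c=p\ \ (g\text{ even}),\qquad q_c=p^3\ \ (g\text{ odd}).
\]
For a set $I$ of types, an \emph{$I$-residue} is a class of chambers
connected by panels with types in $I$. Let $E_I$ be the operator on
$L^2(\XX)$ that averages over $I$-residues. For distinct $i,j\notin I$, put
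\[
 \gamma_{ij}^I=\|E_{I\cup i}E_{I\cup j}-E_{I\cup\{i,j\}}\|,\qquad
 \gamma_{ij}=\gamma_{ij}^\emptyset .
\]

\subsection{Expansion}

Suppose $c\ge2$. The residues of rank two are complete bipartite graphs,
projective planes, and generalized quadrangles. Their spectra give
$\gamma_{ij}=0$ for $|i-j|>1$, and
\begin{equation}\label{eq:polygons}
 \gamma_{01}^2=\frac{2q}{(q+1)^2},\quad
 \gamma_{i,i+1}^2=\frac q{(q+1)^2}\ \ (0<i<c-1),\quad
 \gamma_{c-1,c}^2=\frac{q+q_c}{(q+1)(q_c+1)}.
\end{equation}
The inequality for angles between three subspaces
\cite[Section~4]{Kassabov} states that
\begin{equation}\label{eq:angles}
 \gamma_{ij}^{I\cup l}\le
 \frac{\gamma_{ij}^I+\gamma_{il}^I\gamma_{jl}^I}
 {\sqrt{1-(\gamma_{il}^I)^2}\,\sqrt{1-(\gamma_{jl}^I)^2}}.
\end{equation}
By induction on $|I|$, we obtain
\begin{equation}\label{eq:gap}
 \gamma^I_{ij}=O(p^{-1/2})\ \text{ if $g$ is even and $c\in\{i,j\}$},
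 \qquad \gamma^I_{ij}=O(p^{-1})\ \text{ otherwise}.
\end{equation}
For $c=1$ the building is a tree, and we need automorphic input.

\begin{lemma}\label{lem:tree}
One has $\gamma_{01}^2\le 2p/(q+1)$ for $g=2$ and
$\gamma_{01}^2\le p/(q-p+1)$ for $g=3$.
\end{lemma}
\begin{proof}
Let $K$ be a real quadratic field in which $p$ is inert, and let $H/\Q$
be the norm-one group of $\mathbb B\otimes K$. It preserves the Hermitian
form $\operatorname{Tr}_{K/\Q}(\bar xy)$ of rank two. Definite Hermitian
forms over $\mathbb B$ are classified by their rank, so $H$ embeds in $G$.
Apply the restriction principle \cite{BS,CU} at $\{\infty,p\}$. It shows
that the restriction of $L^2_0(\Gamma\backslash G(\Q_p))$ to
$H(\Q_p)=\mathrm{SL}_2(K_p)$ is weakly contained in the automorphic
representations of $H$ that are trivial at infinity. These are trivial or
tempered at $p$, by the Jacquet--Langlands correspondence and the
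Ramanujan bound for Hilbert cusp forms of parallel weight two
\cite{Blasius}. There are no invariant vectors by the Howe--Moore theorem,
so the restriction is tempered. Matrix coefficients of smooth vectors at
$\operatorname{diag}(p^n,p^{-n})$ are therefore $O(nq^{-n})$, with a
constant depending on the vectors \cite{CHH}.

Write a nontrivial eigenvalue of $E_1E_0$ on functions of points as
\[
 \frac{q+q_1+\sqrt{qq_1}\,(z+z^{-1})}{(q+1)(q_1+1)}.
\]
Only the case $z>1$ needs attention. The spherical function at distance
$2n$ in the tree then has order $(z/\sqrt{qq_1})^n$. The element above
has translation length $4n$, so $z\le\sqrt{q_1}$. Substitution gives
both bounds.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $\delta_0,\dots,\delta_c>0$ satisfy
$\delta_i\delta_j\ge4^c(\gamma^I_{ij})^2$ for all $I,i,j$. Every subset
of $\XX$ of density less than $\prod_i2^{-i}\delta_i$ has a partition
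$A_0\sqcup\dots\sqcup A_c$ with $E_i1_{A_i}\le\delta_i$ for all $i$.
\end{lemma}
\begin{proof}
Whenever the remaining set meets an $i$-panel in a nonempty set of
density less than $\delta_i$, move that intersection to $A_i$. Each panel
is used at most once. Suppose that a nonempty set $A$ remains at the end,
and let $A^I$ be the union of the $I$-residues meeting $A$.

We claim that $A^I$ has density at least $2^{-|I|}\delta_i$ in every
$(I\cup i)$-residue that it meets. This is true for $I=\emptyset$. Assume
it for $I$, and let $e,\alpha,\beta$ be the densities of
$A^I,A^{I\cup j},A^{I\cup i}$ in an $(I\cup\{i,j\})$-residue meeting $A$.
Then
\[
 e\ge2^{-|I|}\delta_j\alpha,\qquad e\ge2^{-|I|}\delta_i\beta,\qquad
 e\le\alpha\beta+\gamma^I_{ij}\sqrt{\alpha\beta}.
\]
The first two inequalities give $e\ge2\gamma^I_{ij}\sqrt{\alpha\beta}$.
Hence $e\le2\alpha\beta$ and $\alpha\ge2^{-|I|-1}\delta_i$, proving the
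claim. Taking $I=\{0,\dots,i-1\}$ for each $i$ shows that $A$ has
density at least $\prod_i2^{-i}\delta_i$, a contradiction.
\end{proof}

\section{Parity checks}\label{sec:checks}

\subsection{Supersingular families}

Fix a point $x=\Lambda$ and $1\le j\le c$. The space
$\bar\Lambda=\Pi^{-1}\Lambda/\Pi\Lambda$ is symplectic of dimension $2g$
and surjects onto $V_x$. Write $\widetilde W$ for the inverse image of a
subspace $W$. Let $T_j$ be the projective variety of pairs $(W,L)$, where
$W\subset V_x\otimes\overline\F_p$ has dimension $j$,
$\langle W,FW\rangle=0$, and $L$ is a Lagrangian with
$\widetilde W^\perp\subset L\subset\widetilde W$.

A Witt basis of $V_x$ and a Lagrangian splitting of $\bar\Lambda$ give a
\emph{chart} of $T_j$. On it, $W$ is the row space of $(1\mid Y\mid H)$,
with $Y$ of size $j\times(g-2j)$ and $H$ of size $j\times j$, and $L$ is
the graph of a symmetric form $Z$ on $W$. The only equation is
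\begin{equation}\label{eq:herm}
 H+{}^tH^{(p)}+Y\,{}^tY^{(p)}=0,
\end{equation}
where $(p)$ denotes the entrywise power. Up to sign, the Pl\"ucker
coordinates of $L$ are the minors, including the empty minor $1$, of
\[
 \mathbf M(H)=\begin{pmatrix}Z&Y&H\\{}^tY&0&0\\{}^tH&0&0\end{pmatrix}.
\]
The chart is finite \'etale over the affine space of pairs $(Y,Z)$. If
$Y$ is $\F_q$-rational, so is every solution $H$, as one sees by applying
Frobenius to \eqref{eq:herm} and transposing. The equations
$\langle W,FW\rangle=0$ have independent differentials, so $T_j$ is smooth.

An $\F_q$-point of $T_j$ is a $j$-block through $x$ together with one of
its points $y$. Let $\Omega_j(x)$ be the set of points $y$ that are
opposite to $x$ in some $j$-block, which is then unique. The rational
points of a chart form a subset of $\Omega_j(x)$.

\begin{lemma}\label{lem:family}
There is a morphism $T_j\to X_{g,r}$ that sends each $\F_q$-point to the
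corresponding superspecial point $y$ and pulls $\omega$ back to
$\OO(p-1)$, where $\OO(1)=(\det L)^{-1}$.
\end{lemma}
\begin{proof}
Let $A_0$ be the variety with module $\Pi\Lambda$. Its polarization has
kernel $A_0[p]$, with module $\bar\Lambda$. Finite flat groups killed by
$F$ and $V$, or $\alpha$-groups, correspond to vector bundles through
their Lie algebras \cite[Section~2]{LO}. Thus $\widetilde W^\perp$
defines a subgroup $G_1\subset A_0[F]\times T_j$. The quotient
$G_1^\perp/G_1$ is an $\alpha$-group, because this holds on the fibers
and $T_j$ is reduced.

The Dieudonn\'e crystal of an $\alpha$-group is the Frobenius pullback of
its Lie algebra, with the canonical connection \cite[Section~4.3]{BBM}.
As a subquotient of the constant crystal of $A_0[p]$, the crystal of
$G_1^\perp/G_1$ is the Frobenius pullback of
$\widetilde W/\widetilde W^\perp$. By Cartier descent, its Lie algebra is
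$\widetilde W/\widetilde W^\perp$. So $L/\widetilde W^\perp$ defines a
subgroup $G_2\subset G_1^\perp/G_1$. The abelian scheme $(A_0/G_1)/G_2$
inherits a principal polarization and the level structures. Dividing by
an $\alpha$-group with Lie algebra $\mathfrak g$ multiplies $\omega$ by
$(\det\mathfrak g)^{1-p}$, which gives the last assertion.
\end{proof}

\subsection{A vanishing sum}

\begin{proposition}\label{prop:sum}
Suppose $2m(1+g/p)<g(q-1)$. Every section $\phi$ of $\OO(m)$ on $T_j$,
viewed as a function on a chart, sums to zero over the $\F_q$-points of
that chart.
\end{proposition}
\begin{proof}
Let $\Phi(Y,Z)$ be the trace of $\phi$ to the affine space. We must show
that its sum over $\F_q$-points is zero. Let $\mathcal W$ be the
tautological bundle on $\operatorname{Gr}(j,g-j)$, and compactify the
affine space by the bundle $\pi:T\to\operatorname{Gr}(j,g-j)$ of
Lagrangians $\mathcal L\subset\mathcal W\oplus\mathcal W^\vee$. The
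boundary consists of divisors $D$ and $E$ with
\[
 \OO(D)=(\det\mathcal W)^{-1},\qquad
 \OO(E)=\det\mathcal W\otimes(\det\mathcal L)^{-1};
\]
here $D$ is empty if $g=2j$. The minors of $\mathbf M(0)$ have poles
bounded by $2D+E$.

Extend the absolute value of a boundary divisor to an algebraic closure
of the function field. Write $\|\cdot\|$ for the largest absolute value
of a minor, and put $\tau=\max(1,|Y_{ab}|)$. Then
$\tau^2\le\|\mathbf M(0)\|$. Equation~\eqref{eq:herm} gives
$|H_{ab}|\le\tau^2$ and $H=-Y\,{}^tY^{(1/p)}-{}^tH^{(1/p)}$. Hence
$\mathbf M(H)={}^tR\,\mathbf M(1)R$, where $R$ differs from the identity
only in its last $j$ columns and has entries of size at most
$\tau^{2/p}$. Since $\|\mathbf M(1)\|\le\|\mathbf M(0)\|$, we get
\[
 \|\mathbf M(H)\|\le\tau^{4j/p}\|\mathbf M(0)\|
 \le\|\mathbf M(0)\|^{1+g/p}.
\]
Properness of $T_j$ gives $|\phi|\le\|\mathbf M(H)\|^m$. Put
$a=\lceil g/2\rceil$ and $\mathcal N=\OO(gD+aE)$. By the hypothesis on
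$m$, the polynomial $\Phi$ is a section of $\mathcal N^{q-1}$ that
vanishes on the boundary.

For a section $\Phi$ of $\mathcal N^{q-1}$ defined over $\F_q$, the fixed
point formula \cite{Fulton} identifies $\sum_{T(\F_q)}\Phi$ with the
alternating trace of $s\mapsto\Phi s^q$ on $H^*(T,\mathcal N^{-1})$. By
linearity, it suffices to prove that
$\mathcal N^{-1}=(\det\mathcal L)^a\otimes(\det\mathcal W)^{g-a}$ has no
cohomology.

The relative canonical bundle of $\pi$ is $(\det\mathcal L)^{j+1}$. If
$a\le j$, then $R\pi_*\mathcal N^{-1}=0$. Otherwise, by duality and
Kempf vanishing, it is concentrated in one degree and is the bundle
attached to a representation of $\mathrm{GL}(\mathcal W)$. The
coordinates of its weights differ from $g-a$ by at most $a-j-1$, so they
lie in $[j,g-j-1]$. Consider a Weyl module whose highest weight $\mu$ has
coordinates in this interval. Its bundle is the only nonzero direct image
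of $\bigotimes_i(\mathcal W_i/\mathcal W_{i-1})^{\mu_i+j+1-2i}$ from the
flag bundle of $\mathcal W$. The map forgetting $\mathcal W_j$ has fibers
$\mathbb P^{g-2j}$, on which this line bundle has degree
$j-1-\mu_j\in[-(g-2j),-1]$. Hence it has no cohomology. By induction on
the highest weight, the same holds for the simple modules with weights in
this range, and therefore for our representation.
\end{proof}

\subsection{The support of a word}

Let $S$ be the set of points of the building at which a form
$f\in M_{g,r,w}$ does not vanish, and put $S_j(x)=S\cap\Omega_j(x)$.

\begin{proposition}\label{prop:support}
Given $\eps>0$ and an integer $b\ge1$, there is $B=B(g,b,\eps)$ such
that the following hold when $0\le w\le gp/2-B$.
\begin{enumerate}
\item Let $1\le j<g/2$. Suppose that $S'\subset S_j(x)$ lies in at most
$bq_j/p$ of the $j$-blocks through $x$, with at most $bp$ points in each.
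Then $|S'|\le\eps|S_j(x)|$.
\item If $g$ is even, every $c$-block meeting $S$ contains more than $bp$
points of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma\ne\emptyset$ be the part of $S$ in a chart. Let $P_i$ be the
space of functions on $\Sigma$ given by polynomials of degree at most $i$
in the entries of $Y,H,Z$. Such polynomials are sections of $\OO(i)$. By
Lemma~\ref{lem:family} and Proposition~\ref{prop:sum}, applied to their
products with $f$,
\begin{equation}\label{eq:noisolate}
 \text{no element of $P_i$ has one-point support if }
 i\le B(p-1)-g^2p.
\end{equation}

Let $S'$ be as in (i), and let $y=(Y_0,H_0,Z_0)\in S'\cap\Sigma$. We
construct a polynomial of degree $O(bp)$ that is nonzero at $y$ and
vanishes on the rest of $S'\cap\Sigma$. One linear factor removes each
other point in the block of $y$. If $q_j=q$, one linear factor in $Y,H$
removes each other block.

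Suppose $q_j=p^3$, so that $Y$ is a column. By \eqref{eq:herm}, the
other blocks with $Y=Y_0$ are removed by
\begin{equation}\label{eq:factor}
 \prod_{u\le v}\Bigl(1-\bigl((H-H_0)_{uv}(H-H_0)_{vu}\bigr)^{p-1}\Bigr).
\end{equation}
Divide the remaining blocks into at most $2b$ groups of size less than
$q$. For each group choose a row vector $a$ over $\F_q$ with
$aY\ne aY_0$ throughout the group. The point
$(\xi,\eta)=(aY,aH\,{}^ta^{(p)})$ lies on the smooth plane curve
$\eta+\eta^p+\xi^{p+1}=0$, of genus $p(p-1)/2$. By Riemann--Roch, a
polynomial of degree $2p$ in $\xi,\eta$ vanishes on the group but not at
$y$. This completes the construction.

Put $n=\lceil2/\eps\rceil$. We have shown that
$|S'\cap\Sigma|\le\dim P_i$ for some $i=O(bp+n)$, and we may take
$i\ge n$. Kneser's theorem for codes \cite[Theorem~3.3]{MZ} states that
\[
 \dim PP'\ge\dim P+\dim P'-\dim\operatorname{St}(PP')
\]
for nonzero spaces of functions, where $\operatorname{St}(P)$ is the
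algebra of functions $h$ with $hP\subset P$. The algebra
$\operatorname{St}(P_{ni})$ is spanned by the indicator functions of a
partition of $\Sigma$, and these belong to $P_{ni}$. Take $B$ so large
that \eqref{eq:noisolate} applies to $P_{(n+1)i}$. Then each part has
more than $i$ elements, so $\dim\operatorname{St}(P_{li})\le|\Sigma|/i$
for all $l\le n$. Applying Kneser's theorem $n-1$ times gives
$|\Sigma|\ge n\dim P_i-n|\Sigma|/i$. Hence
$|S'\cap\Sigma|\le\eps|\Sigma|$. The stabilizer of $x$ is transitive on
$\Omega_j(x)$, so averaging over translates of the chart proves (i).

For (ii), take $y\in S$ in the block, a point $x$ opposite to it, and a
chart containing $y$. Here $Y$ is empty, and \eqref{eq:factor} removes
all other blocks. If the block had at most $bp$ points of $S$, we would
contradict \eqref{eq:noisolate}.
\end{proof}

\section{Estimates for the minimum distance}\label{sec:distance}

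\subsection{An estimate in finite polar spaces}

Let $V$ be either Hermitian of dimension $g$, with $1\le j<g/2$ and
$t=q_j$, or symplectic of dimension $2j\le g$, with $t=q$. Two isotropic
$j$-spaces are \emph{opposite} if they pair perfectly. Write $U$ for the
$j$-dimensional member of a maximal isotropic flag. Varying $U$ gives a
panel of $t+1$ flags. If one of them has $U$ opposite to $W$, then all
but exactly one do. The exceptional flags arising in this way form an
orbit of the stabilizer of $W$. Let $\beta_W$ be the uniform probability
measure on this orbit.

\begin{lemma}\label{lem:spread}
Given $\kappa,\eps>0$, the following holds if $b$ is large in terms of
$g,\kappa,\eps$, and $p$ is large in terms of these and $b$. Let $\nu$ be
a measure of mass at most $1$ on isotropic $j$-spaces, with atoms at most
$p/(bt)$. Let $0\le\psi\le1$ be a function on flags with mean at most
$\kappa/p$. Then $\sum_W\nu(W)\beta_W(\psi)\le\eps$.
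\end{lemma}
\begin{proof}
A Hermitian space of dimension $n\ge2$ has $\asymp p^{2n-3}$ isotropic
lines. Counting shows, in all cases, that for a uniform flag the expected
number of lines in $U\cap W^\perp$ is $O(1/t)$. So $U$ fails to be
opposite to $W$ with probability $O(1/t)$, and $\beta_W$ has density at
most $2t$. It follows that $\beta_W$ is at most a constant times the law
obtained by choosing a uniform isotropic line $u\subset W^\perp$ and then
a uniform flag with $u\subset U$.

Let $W'\ne W$. If $u\not\perp W'$, then $U$ is opposite to $W'$ exactly
when $U/u$ is opposite to the image of $W'\cap u^\perp$ in $u^\perp/u$.
This fails with probability $O(1/t)$. It remains to consider the event
$u\perp W'$. In the symplectic case it means $u\subset W\cap W'$, and has
probability $O(1/t)$. The same bound holds in the Hermitian case if
$g\ge2j+3$, since a hyperplane of $W^\perp$ then contains a proportion
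$O(1/q)$ of its isotropic lines.

Two Hermitian cases remain. If $g=2j+2$, then $u$ lies in one of the
$p+1$ maximal isotropic spaces $M\supset W$, and
$M\cap W'^\perp\ne M$ unless $W'\subset M$. Here a \emph{clique} is the
set of $j$-spaces in a maximal isotropic space. If $g=2j+1$, the event
means $u\subset W\cap W'$, and a \emph{clique} is the set of isotropic
$j$-spaces through a given $(j-1)$-space. In both cases call two distinct
members of a clique \emph{adjacent}. The line $u$ is orthogonal to all
members of a given clique through $W$ with probability $O(p/t)$. Apart
from this event for a clique containing $W$ and $W'$, the event
$u\perp W'$ has probability $O(1/t)$.

An adjacent pair lies in a unique clique, which contains all its common
neighbors. A nonadjacent pair has at most $t/p+1$ common neighbors.
Indeed, such a neighbor is $M\cap W'^\perp$ in the first case. In the
second it exists only if $W\cap W'$ has codimension two, and it is
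determined by a hyperplane of $W$ containing $W\cap W'$.

Call a clique \emph{heavy} if its mass exceeds $2/b$. At most $b$ heavy
cliques contain $W$. Remove from $\beta_W$ the flags for which $U$
contains a line orthogonal to all members of one of them. This removes
mass $O(b/p)$; let $\varrho_W$ be the density of what remains. Let $\rho$
be the $\nu\times\nu$-measure of the set of pairs that are adjacent in a
clique that is not heavy. In the graph formed by these pairs, the common
neighbors of two distinct vertices have mass at most $2/b$. Counting
closed walks of length four by Cauchy--Schwarz gives
$\rho^4\le p/(bt)+4/b^2$. In the cases without cliques, remove nothing
and put $\rho=0$.

The mean of $\varrho_W\varrho_{W'}$ is $O(t)$ if $W=W'$, is $O(p)$ on the
pairs counted by $\rho$, and is $O(1)$ otherwise. So
$\varrho=\sum_W\nu(W)\varrho_W$ has mean square
$O(p/b+p\rho+1)=O(pb^{-1/4})$. By Cauchy--Schwarz, the sum in the lemma
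is $O(\kappa^{1/2}b^{-1/8}+b/p)$.
\end{proof}

\subsection{Averaging along galleries}

Identify an apartment with $\mathbb R^c$, with walls $x_i\in\frac12\Z$
and $x_i\pm x_l\in\Z$. The base alcove is
$\fa_0=\{\frac12>x_1>\dots>x_c>0\}$. Put $x_{c+1}=0$, and let $\varpi_j$
have its first $j$ coordinates equal to $1$ and the others $0$. The
vertex $\varpi_j/2$ is a $j$-block, in which the points $0$ and
$\varpi_j$ are opposite.

Let $S\ne\emptyset$ be the support of a word, and identify alcoves with
elements of the affine Weyl group. For an alcove $\fa$, choose uniformly
a point $y\in\Gamma\backslash S$, a chamber containing $y$, and a chamber
at Weyl distance $\fa$ from that one. Let $\mu_\fa$ be the law of the
last chamber in $\XX$. Given $y$, this chamber is uniform in an orbit of
the stabilizer of $y$. In particular, $\mu_\fa$ is unchanged when $\fa$
is reflected in a wall through $0$. If $\sH$ is the wall of $\fa$ of
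type $i$, put
\[
 N_\delta(\fa,\sH)=\sup\{\mu_\fa(\psi):0\le\psi\le1,\ E_i\psi\le\delta\}.
\]
Write $\fa\le\fb$ if every wall separating $\fa$ from $\fa_0$ also
separates $\fb$ from $\fa_0$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item If $\sH$ contains $0$ or separates $\fa$ from $\fa_0$, then
$N_\delta(\fa,\sH)\le2\delta$.
\item If $\fa\le\fb$ and $\sH$ is a common wall that separates neither
from $\fa_0$, then $N_\delta(\fb,\sH)\le N_\delta(\fa,\sH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_u$ average over the chambers at Weyl distance $u$. Then
$A_uA_v=A_{uv}$ when lengths add, and $E_i=(1+q_iA_{s_i})/(q_i+1)$.

In (i) we may assume, after reflecting, that $\sH$ separates $\fa$ from
$\fa_0$. Then $\mu_\fa(\psi)=\mu_{\fa s_i}(A_{s_i}\psi)$ and
$A_{s_i}\psi\le2E_i\psi$.

In (ii) write $\fb=\fa u$, with lengths adding. Let $i$ and $j$ be the
types of $\sH$ as a wall of $\fa$ and $\fb$. Then $s_iu=us_j$, this
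element is longer than $u$, and $q_i=q_j$. Hence $E_iA_u=A_uE_j$. So
$E_j\psi\le\delta$ implies $E_iA_u\psi\le\delta$, while
$\mu_\fb(\psi)=\mu_\fa(A_u\psi)$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
There is $B=B(g)$ such that $\delta_{g,r,w}\ge p^{-B}$ whenever
$0\le w\le gp/2-B$.
\end{proposition}
\begin{proof}
Put $\eps=2^{-c-2}/(c+1)$. Choose $\kappa$ large in terms of $g$, then
$b$ as in Lemma~\ref{lem:spread}, and finally $B$ large enough for
Proposition~\ref{prop:support}. Since $p\ge2B/g$, we may assume that $p$
is large in terms of $\kappa$ and $b$. Write $N=N_{\kappa/p}$ within this
proof. Let $\pi_k$ be the probability that a uniform $k$-block through a
uniform point of $\Gamma\backslash S$ contains more than $bp$ points
of $S$.

\emph{Step 1: two local estimates.}
For $1\le k\le c$, let $\sH'_k$ be the wall $x_k=\frac12$. Take the
alcove containing $\varpi_k/2+\eta\fa_0$ for small $\eta>0$, and let
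$\fa'_k$ be its reflection in $\sH'_k$. Condition $\mu_{\fa'_k}$ on the
$k$-block of the final chamber. Then $y$ is uniform among the points of
$S$ in this block. Given $y$, the symplectic flag of the chamber has law
$\beta_y$, and its vertices of type greater than $k$ are uniform. Applying
Lemma~\ref{lem:spread} to the blocks with more than $bp$ points of $S$
gives
\begin{equation}\label{eq:wall1}
 N(\fa'_k,\sH'_k)\le1-\pi_k+\eps.
\end{equation}

For $1\le j<g/2$, let $\sH_j$ be the wall $x_j-x_{j+1}=1$, and let
$\fa_j$ be the reflection of $\varpi_j+\fa_0$ in it. Condition
$\mu_{\fa_j}$ on the point $x$ of the final chamber. Then $y$ is uniform
in $S_j(x)$. If $W\subset V_x$ is the block containing $x$ and $y$, the
chamber has law $\beta_W$. Fewer than $bq_j/p$ values of $W$ have
probability greater than $p/(bq_j)$. Among them, those with at most $bp$
points of $S$ have total probability at most $\eps$, by
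Proposition~\ref{prop:support}(i). The others contribute at most $\pi_j$
on average over $x$. Lemma~\ref{lem:spread} applies to the remaining
values of $W$, so
\begin{equation}\label{eq:wall2}
 N(\fa_j,\sH_j)\le\pi_j+2\eps.
\end{equation}

\emph{Step 2: a common alcove.}
For $1\le k\le c$, let $\fb_k$ be the alcove of vectors
$\varpi_1+\dots+\varpi_{k-1}+z$ with
\[
 \tfrac12>z_k>z_{k-1}>\dots>z_1>z_{k+1}>\dots>z_c>0.
\]
Call $\sH_1,\dots,\sH_{k-1},\sH'_k$ its \emph{outer} walls. Its other
walls are $x_1-x_{k+1}=k-1$ and $x_l=x_{l+1}$ for $k<l\le c$. For odd
$g$, also let $\fb_{c+1}=\varpi_1+\dots+\varpi_c-\fa_0$. Its outer walls
are $\sH_1,\dots,\sH_c$, and its other wall is $x_1=c-\frac12$.
Lemma~\ref{lem:walls}(i) applies to all walls that are not outer.

The walls separating $\fa'_k$ from $\fa_0$ are $x_i=\frac12$ for $i<k$
and $x_i+x_l=1$ for $i<l\le k$. Hence $\fa'_k\le\fb_k$. The walls
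separating $\fa_j$ from $\fa_0$ are those of the form $\alpha=n$, other
than $\sH_j$, with $\alpha$ a positive root and $0<n\le\alpha(\varpi_j)$.
For $j<k$ such a root is strictly larger on
$\varpi_1+\dots+\varpi_{k-1}$ than on $\varpi_j$, unless $j=k-1<c$ and
$\alpha$ is $2x_j$, $x_j+x_l$ with $l\ge k$, or $x_j-x_l$ with $l>k$. In
these cases $\alpha(z)>0$. Hence $\fa_j\le\fb_k$. By
Lemma~\ref{lem:walls}(ii), the bounds \eqref{eq:wall1} and
\eqref{eq:wall2} hold for the outer walls of $\fb_k$.

\emph{Step 3: expansion.}
For each $\fb_k$, put $\delta_i=\kappa/p$ if its wall of type $i$ is
outer, and $\delta_i=\eps$ otherwise. For even $g$, all outer walls have
$q_i=q$, so $\delta_c=\eps$. For $c=1$, exactly one wall is outer. By
\eqref{eq:gap} and Lemma~\ref{lem:tree}, the hypothesis of
Lemma~\ref{lem:peel} holds when $\kappa$ is large.

Suppose that $\Gamma\backslash S$ has density less than $p^{-B}$. The
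support of $\mu_{\fb_k}$ has density at most $p^{O(1)-B}$, so for large
$B$ Lemma~\ref{lem:peel} partitions it. Adding the measures of the parts
gives, for $k\le c$,
\[
 1\le1-\pi_k+\sum_{j<k}\pi_j+2(c+1)\eps.
\]
By induction, $\pi_1+\dots+\pi_c+2(c+1)\eps\le2^{c+1}(c+1)\eps=\frac12$.
For even $g$ this is impossible, since $\pi_c=1$ by
Proposition~\ref{prop:support}(ii). For odd $g$, the same argument
applied to $\fb_{c+1}$ gives $1\le\pi_1+\dots+\pi_c+2(c+1)\eps$, which is
again impossible.
\end{proof}

\section{Words with small support}\label{sec:small}

Let $X[r]$ be the Siegel modular variety of full level $N\ell^r$. In this
section, \emph{bounded} means bounded in terms of $g$ and $N$ only. By
Koecher's principle, modular forms are the sections of $\omega^w$ on
either $X[r]$ or its minimal compactification $X[r]^*$. The bundle
$\omega$ is ample on the integral model of $X[0]^*$ over
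$\Z[1/N,\zeta_N]$ \cite[Chapter~V]{FC}. Fix $a_0\ge1$ such that
$\omega^j$ is globally generated there for all $j\ge a_0$, and put
$a=a_0d_g+g+2$.

\subsection{The Frobenius trace}

Let $Q$ be a power of $p$. For an ideal $\mathfrak c$ on $X[r]$, let
$\mathfrak c^{[Q]}$ be generated by the $Q$th powers of its elements. Let
$\mathfrak c^{[1/Q]}$ be the smallest ideal $\mathfrak d$ with
$\mathfrak c\subset\mathfrak d^{[Q]}$.

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item Let $\mathfrak c$ be an ideal on $X[r]$, and let $Q$ be large in
terms of $\mathfrak c$. If $\sigma$ is a form of weight at most $tQ$ and
$w\ge t+a$, then $(\sigma\mathfrak c)^{[1/Q]}\omega^w$ is generated by
modular forms.
\item Forms of weight $a$ take arbitrary prescribed values on any one
fiber of $X[r]\to X[0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the $Q$-power Frobenius and $\mathcal G$ a coherent sheaf on
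$X[r]^*$. For large $Q$ and all $j\ge(a_0d_g+1)Q$, Serre vanishing shows
that $F_*(\mathcal G\otimes\omega^j)$ is $0$-regular with respect to
$\omega^{a_0}$. It is therefore globally generated. The canonical bundle
of $X[r]$ is $\omega^{g+1}$, so the trace is a surjection
$F_*\omega^{(w-g-1)Q+g+1}\to\omega^w$. It maps the subsheaf defined by
$\sigma\mathfrak c$ onto $(\sigma\mathfrak c)^{[1/Q]}\omega^w$; see
\cite{Mustata}. For (i), take $\mathcal G$ to be an extension of
$\mathfrak c$. For (ii), argue on $X[0]^*$ with $\sigma=1$, taking
$\mathcal G$ to be the direct image of $\OO_{X[r]^*}$.
\end{proof}

\subsection{The Noether--Lefschetz locus of degree \texorpdfstring{$p$}{p}}

Identify de Rham homology and cohomology by the polarization. The
resulting symplectic bundle $\HH$ contains the Hodge bundle $\E$ and the
conjugate Lagrangian $\D$. The latter is horizontal for the Gauss--Manin
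connection $\nabla$, and $\det\D=\omega^{-p}$. The superspecial points
are those where $\D=\E$.

Let $\YY\to X[0]$ parametrize elliptic subschemes $E\subset A$ on which
the polarization is $p$ times the principal one. The de Rham homology of
$E$ is a horizontal subbundle $\HH_1\subset\HH$ of rank two. It is
\emph{isotropic}, because $p=0$. It meets $\E$ in a line, and it also
meets $\D$. Call a symplectic frame $e_1,\dots,e_g,f_1,\dots,f_g$
\emph{adapted} if the $e_i$ span $\E$ and $\HH_1=\langle e_1,f_g\rangle$.
By Grothendieck--Messing theory, deforming a point of $\YY$ amounts to
lifting a line in $\HH_1$ and a Lagrangian containing it. Thus $\YY$ is
smooth of dimension $e=d_g-g+1$ and unramified over $X[0]$, with conormal
space
\begin{equation}\label{eq:conormal}
 e_1\cdot\langle e_1,\dots,e_{g-1}\rangle\subset
 \operatorname{Sym}^2\E=\Omega^1.
\end{equation}

\begin{lemma}\label{lem:ss}
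There is a component $\YY_0$ of $\YY$ with the following property. Let
$Y_r\subset X[r]$ be an irreducible component of the inverse image of the
closure of the image of $\YY_0$. A form of weight less than $(p-1)/g$
that is not zero on $Y_r$ is nonzero at some superspecial point of $Y_r$.
\end{lemma}
\begin{proof}
Let $\mathcal E\to\mathcal E'$ be the universal cyclic isogeny of degree
$p-1$ over a modular curve of level prime to $p$. Its graph in
$\mathcal E\times\mathcal E'\times\mathcal E^{g-2}$ defines a curve in
$\YY$. Consider the translates of this curve under the prime-to-$p$ Hecke
correspondences of $\mathrm{SL}_2\times\mathrm{Sp}_{2g-2}$, acting on the
Tate modules of $E$ and of its complement $A'$. On the ordinary locus of
$\YY$, the quotient of $A'$ by the multiplicative part of $E\cap A'=E[p]$
is principally polarized. This gives an equivariant map to
$\mathcal A_1\times\mathcal A_{g-1}$. Ordinary prime-to-$p$ Hecke orbits
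are dense in each factor \cite{Chai}, and the product has dimension $e$.
So the translates are dense in some component $\YY_0$.

A form of weight $j$ that is not zero on $Y_r$ is therefore nonzero on a
lift to $Y_r$ of one of these curves. Along it, $A$ is prime-to-$p$
isogenous to $\mathcal E^g$. We obtain a nonzero elliptic modular form of
weight $gj<p-1$, holomorphic at the cusps. It cannot vanish at all
supersingular points, since these are the simple zeros of the Hasse
invariant. At such a point $A$ is superspecial.
\end{proof}

Fix a compatible system of the varieties $Y_r$. They depend on $p$, so
the bound on the weight in the next statement needs proof.

\begin{proposition}\label{prop:equations}
For some $r_1$, the ideal of $Y_{r_1}$ is generated at its generic point
by forms of weight $(g+1)a$.
\end{proposition}
\begin{proof}
Let $J_r$ be the space of forms of weight $a$ on $X[r]$ vanishing on
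$Y_r$. These spaces generate an increasing sequence of ideals in the
common strict henselization at the generic points of the $Y_r$. Choose
$r_1$ at which the sequence stabilizes.

We first show that $Y_{r_1}$ is a component of the zero locus of
$J_{r_1}$. Otherwise there is an irreducible $Y'\supsetneq Y_{r_1}$ such
that, for all $r\ge r_1$, the space $J_r$ vanishes on a component $Y'_r$
of its inverse image. By Lemma~\ref{lem:trace}(ii), the codimension of
$J_r$ in the space of all forms of weight $a$ is at least
$\deg(Y'_r/Y')$. On the other hand, these forms have no base points on
the closure of $Y_r$ in $X[r]^*$. A projective variety of dimension $e$
and degree $\Delta$ spans a vector space of dimension at most $\Delta+e$.
Hence the codimension is at most a constant, independent of $r$, times
$\deg(Y_r/Y_{r_1})$.

The two degrees grow like $\ell^{r\dim G'}$ and $\ell^{r\dim G_0}$, where
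$G'$ and $G_0$ are the geometric $\ell$-adic monodromy groups of the
normalizations of $Y'$ and $Y_{r_1}$. So $\dim G'\le\dim G_0$. Choose a
closed point $y$ of the normalization of $Y'$ over a general point of
$Y_{r_1}$. An open subgroup of $G_0$ lies in $G'$ and commutes with the
projector $\pi\in\operatorname{End}^0(A_y)$ onto $E$. By the inequality
of dimensions, this subgroup is open in $G'$. Pass to the corresponding
\'etale cover, and choose a finite field over which the cover, a lift of
$y$, and $\pi$ are defined. Then $\pi$ commutes with the arithmetic
fundamental group. Zarhin's theorem, the Tate conjecture for
endomorphisms over finitely generated fields \cite{Zarhin}, puts $\pi$ in
the $\Q_\ell$-span of the endomorphisms of the family. As $\pi$ is
rational, it lies in their $\Q$-span.

The geometric generic fiber over $Y'$ is thus isogenous to a product of
principally polarized varieties of dimensions $1$ and $g-1$. It is
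ordinary, and finite subgroups of ordinary varieties have no moduli. So
it is defined over a field of transcendence degree at most
$1+d_{g-1}=e$. This contradicts $\dim Y'>e$.

Now let $\fm$ be the maximal ideal at the generic point of $Y_{r_1}$. We
have shown that the ideal $J$ generated by $J_{r_1}$ contains some power
$\fm^M$. Fix modular forms $t_1,\dots,t_{g-1}$ generating $\fm$. For each
$Q$, let $n$ be maximal with $J^n\not\subset\fm^{[Q]}$; then
$n\le(g-1)Q$. Take a product of $n$ elements of $J_{r_1}$ outside
$\fm^{[Q]}$. Multiply it by a monomial in the $t_i$ of the largest degree
that keeps it outside $\fm^{[Q]}$. This degree is less than $M$. For
large $Q$ the result $\sigma$ has weight at most $gaQ$, and
\[
 \sigma\notin\fm^{[Q]},\qquad \sigma\fm\subset\fm^{[Q]}.
\]
Therefore
$\fm=(\sigma\fm^{[Q]})^{[1/Q]}\subset(\sigma\fm)^{[1/Q]}\subset\fm$.
Apply Lemma~\ref{lem:trace}(i) to the ideal of $Y_{r_1}$.
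\end{proof}

\begin{lemma}\label{lem:frame}
There are a form $h$ of bounded weight on $X[r_1]$, not zero on
$Y_{r_1}$, and a symplectic frame $e_i,f_i$ of $\HH$ on $\{h\ne0\}$, with
the following properties. The $e_i$ span $\E$, the sections $he_i$ and
$hf_i$ are regular on $X[r_1]$, and the frame is adapted generically
along $Y_{r_1}$.
\end{lemma}
\begin{proof}
Cover the integral model of $X[0]$, once and for all, by finitely many
affine opens, each the nonvanishing locus of a cusp form and each with a
symplectic frame of $\HH$ extending a frame of $\E$. Use the coordinates
given by one that meets the image of $Y_{r_1}$. Call a rational function
\emph{bounded} if it is a quotient of two forms of the same bounded
weight whose denominator is not zero on $Y_{r_1}$. This property is
preserved by a bounded number of ring operations and divisions by
functions not zero on $Y_{r_1}$. It is also preserved by differentiation,
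since $v^2\,d(u/v)$ is regular for forms $u,v$ of the same weight. The
matrix of $\nabla$ is bounded.

By Proposition~\ref{prop:equations}, the conormal space $\mathcal N$ of
$Y_{r_1}$ has a bounded basis. By \eqref{eq:conormal}, if $\E'$ is the
smallest subspace with $\mathcal N\subset\operatorname{Sym}^2\E'$, then
$\HH_1\cap\E=\{v:v\cdot\E'\subset\mathcal N\}$. Cramer's rule gives a
bounded section $v$ of $\E$ spanning this line along $Y_{r_1}$. It also
gives a bounded vector field $\partial$, tangent to $Y_{r_1}$, with
$\nabla_\partial v\notin\E$ there. Put $f_g=\nabla_\partial v$. Since
$\HH_1$ is horizontal, $v$ and $f_g$ span it along $Y_{r_1}$.

Choose a bounded section $e_g$ of $\E$ with $\langle e_g,f_g\rangle=1$,
and put $e_1=v-\langle v,f_g\rangle e_g$. This agrees with $v$ along
$Y_{r_1}$. Complete these vectors to a symplectic frame by linear
algebra, and clear denominators.
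\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Suppose first that $p-1$ exceeds $g$ times the weight of $h$. The
Pl\"ucker coordinates of $\D$ in the frame of Lemma~\ref{lem:frame},
multiplied by $h^g$, are modular forms of weight $p+a_1$ with $a_1$
bounded. One of them, $\Delta$, is nonzero exactly where $h\ne0$ and
$\D$ is spanned by vectors $e_i+\sum_jZ_{ij}f_j$. The matrix $Z$ is
symmetric, and $\Delta$ times any minor of $Z$ is a form of weight
$p+a_1$.

At a superspecial point with $h\ne0$ we have $\Delta\ne0$ and $Z=0$. The
$Z_{ij}$ with $i\le j$ are local coordinates there, because $\D$ is
horizontal and the Kodaira--Spencer map is an isomorphism. Choose an open
neighborhood $U\subset\{\Delta\ne0\}$ of all these points on which
\[
 \mathfrak z=(Z_{11},Z_{12},\dots,Z_{1,g-1})
\]
defines a smooth subscheme $Y^+$ of dimension $e$. These equations say
that $\D$ meets $\langle e_1,f_g\rangle$. Hence $Y_{r_1}\cap U$ is a
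connected component of $Y^+$. By Lemma~\ref{lem:ss}, it contains a
superspecial point. Put
\[
 \sigma=(\Delta Z_{11})^{Q-1}
 \prod_{j=2}^{g-1}\bigl(\Delta(Z_{1j}^2-Z_{11}Z_{jj})\bigr)^{(Q-1)/2}.
\]
This form has weight $\frac g2(p+a_1)(Q-1)$. On $U$ it is congruent
modulo $Z_{11}^Q$ to a unit times $\prod_{j<g}Z_{1j}^{Q-1}$. Thus
$\sigma\mathfrak z\subset\mathfrak z^{[Q]}$, and
$\sigma\notin\fm_P^{[Q]}$ at each point $P$ of $Y^+$.

Pull everything back to $X[r]$, with $r\ge r_1$. Let $P$ be a
superspecial point of $Y_r\cap U$, and let $\mathfrak c$ be the ideal of
the closure of the components of $Y^+$ other than $Y_r\cap U$. The ideal
$(\sigma\mathfrak c)^{[1/Q]}$ vanishes on those components and is the
unit ideal at $P$. Lemma~\ref{lem:trace}(i) gives a form in this ideal,
nonzero at $P$, in every weight at least $\frac g2(p+a_1)+a$. Multiply
it by $h$, and by a form of weight $a$ that isolates $P$ in its fiber
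over $X[0]$. For a bounded $B$ and every $w\ge gp/2+B$, we obtain a form
$f$ of weight $w$. It vanishes at all superspecial points outside
$Y_r\cap U$, and $P$ is the only point of its fiber where it is nonzero.

It remains to descend. Each Lagrangian direct summand of
$(\Z/\ell^r)^{2g}$ defines a finite \'etale map $X[r]\to X_{g,r}$. Choose
one that, at the generic point of $Y_r$, is the sum of a Lagrangian in
$E[\ell^r]$ and a Lagrangian in its orthogonal complement. There are
$O(\ell^{re})$ such sums, and a subgroup of the monodromy of fixed finite
index permutes them. So the image of $Y_r\cap U$ in
$X_{g,r}\times_{X[0]}X[r_1]$ is finite \'etale of degree $O(\ell^{re})$
over $Y_{r_1}\cap U$. The trace of $f$ to $X_{g,r}$ is nonzero at the
image of $P$, and is nonzero at only $O(\ell^{re})$ superspecial points.
Since $n_{g,r}$ is a constant multiple of $\ell^{rd_g}$, the assertion
follows.

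In the remaining case $p$ is bounded. Use a frame from the fixed cover of
$X[0]$, let $\mathfrak z$ be generated by all the $Z_{ij}$, and take
$\sigma=\prod_{i\le j}(\Delta Z_{ij})^{Q-1}$. Now $Y^+$ is finite, and
the same argument gives words of Hamming weight one for all
$w\ge d_gp+a_2$, with $a_2$ bounded. Enlarging $B$ covers this case. \qed

\section{Asymptotic goodness and explicit bounds}\label{sec:good}

We use two results of Maeda \cite[Theorems~1.2 and~5.1]{Maeda}. For
$w\le p+1$, the kernel of evaluation consists of the multiples of the
Hasse invariant. For $w\ge g+1$, one has
$\liminf_r\dim M_{g,r,w}/n_{g,r}\ge R_{g,w}(p)$. In particular, the lower
limit of the rate is at least $R_{g,w}(p)$ when $g+1\le w\le p-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The distance bound is Proposition~\ref{prop:lower}, and only the rate for
$w\ge p$ remains. Choose a form of level $N$ and weight $w-p+a_0$ that
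vanishes at no superspecial point. Multiplication by it embeds
$C_{g,r,p-a_0}$ in $C_{g,r,w}$. The bound $R_{g,p-a_0}(p)$ has a positive
limit as $p\to\infty$, and $p\ge2B/g$. So it is at least $1/B$ when $B$
is large.
\end{proof}

\begin{lemma}\label{lem:union}
Let $V$ be a symplectic $\F_q$-space of dimension $2c\ge4$. Let $\phi$ be
a section of $\OO(m)$ on its Lagrangian Grassmannian, with
$2m\le c(q-1)$, that is nonzero at a rational point $L_0$. The rational
Lagrangians where $\phi\ne0$ cover at least a quarter of the lines
of $V$.
\end{lemma}
\begin{proof}
The sets $L_1^\perp\setminus L_0$, for hyperplanes $L_1\subset L_0$,
partition $V\setminus L_0$. We show that a quarter of each is covered.
It is partitioned by the $q$ Lagrangians other than $L_0$ through $L_1$,
so we may assume that $\phi$ is nonzero at no more than $(q-1)/4$ of them.

Fix $v\in L_1^\perp\setminus L_0$, and take it as the first basis vector
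of a Lagrangian complement of $L_0$. On the graphs of the matrices
$\left(\begin{smallmatrix}z&u\\{}^tu&0\end{smallmatrix}\right)$, with
$z\in\F_q$ and $u\in\F_q^{c-1}$, we have $\phi=\sum_{i<q}z^i\phi_i(u)$
with $\deg\phi_i\le2m-2i$. The nonzero function $\phi(z,0)$ has at least
$3(q-1)/4$ zeros, so $\phi_i(0)\ne0$ for some $i\ge3(q-1)/4$. This
$\phi_i$ has degree at most $(c-\frac32)(q-1)$. By the minimum distance
of Reed--Muller codes, it is nonzero at $n=(q-1)/2$ or more vectors
$u\ne0$.

For each such $u$ there is $z$ with $\phi(z,u)\ne0$. The corresponding
Lagrangian contains $v+x$ for all $x\in L_1$ with $u\cdot x=1$. Any $n$
of these distinct affine hyperplanes cover a proportion at least
$n/q-n^2/(2q^2)>1/4$ of the coset $v+L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $I$ be the complement of $\{i,j\}$. Suppose that a nonempty set $A$
of vertices of type $i$, of density $\alpha$, has density at least
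$\delta$ among the neighbors of every vertex of type $j$ adjacent to it.
Then $\delta\alpha\le\|E_{I\cup i}1_A\|^2\le
\alpha^2+(\gamma^I_{ij})^2\alpha$, so
\begin{equation}\label{eq:tanner}
 \alpha\ge\delta-(\gamma_{ij}^I)^2.
\end{equation}

By Lemma~\ref{lem:family}, the support of a word has density at least
$1-w(p-1)/(q+1)$ in every $1$-block that it meets. Together with
Lemma~\ref{lem:tree}, this gives \eqref{eq:three}. For $g\ge4$ we have
$\gamma_{c-1,c}^2\le5/26$. Add $c,c-1,\dots,2$ to $I$ in turn. By
\eqref{eq:polygons} and \eqref{eq:angles}, each intermediate squared
norm is at most $5/26$, and
$(\gamma_{01}^I)^2\le\frac{26}{21}\gamma_{01}^2\le3/(q+1)$. This proves
\eqref{eq:lines}.

Adding $0,1,\dots,c-2$ instead, each intermediate squared norm is at most
$2/q$. Hence $(\gamma^I_{c-1,c})^2\le\frac5{26}\cdot\frac{25}{23}
<\frac14-\frac1{25}$. If $w\le c(p+1)/2$, Lemma~\ref{lem:union} allows us
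to apply \eqref{eq:tanner}, with $\delta=1/4$, to the set of
$(c-1)$-blocks meeting the support. This set has density at least $1/25$.
Each such block has $\prod_{j=1}^{c-1}(q^j+1)$ points, which gives
\eqref{eq:blocks}.

The bounds \eqref{eq:three} and \eqref{eq:lines} are positive for
$w\le p-1$, so the codes are good for $g+1\le w\le p-1$. Finally, let
$3\mid N$, $p\ge g+2$, and $w\ge p$. The theta series $\theta$ of the
lattice $A_2$ is a nonzero form of weight one and level $3$. If
$f\in M_{g,r,p-1}$ and $\theta^{w-p+1}f$ evaluates to zero, so does
$\theta f$. The Hasse invariant then divides $\theta f$. Its divisor is
integral \cite[Lemma~2.2]{Maeda}, so it divides $f$. Thus
$\dim C_{g,r,w}\ge\dim M_{g,r,p-1}-1$, and the lower limit of the rate is
at least $R_{g,p-1}(p)>0$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main} does not decide the weights within $B$ of $gp/2$.
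The exact last good weight is unknown even in genus two.

The bound \eqref{eq:blocks} includes the weight $g+1$ for all $g\ge4$
and all $p\ge5$. We have not proved that the rate is positive when
$p\le g+1$. Doing so would give good families over $\F_{25}$ in every
genus.

\end{document}
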